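\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\pn}{pn}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}

\title{\Large\bfseries Gallai's path decomposition conjecture for apex graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallai's conjecture asserts that $\ceil{n/2}$ paths suffice to decompose
a connected graph of order $n$. Zhang, Liu, and Hong recently verified it
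for $K_5$-minor-free graphs. We verify it for every graph that becomes
$K_5$-minor-free when one vertex is deleted, and in particular for all apex
graphs. More generally, if deleting $k\ge1$ vertices destroys all
subdivisions of $K_5$, then $\ceil{n/2}+k-1$ paths suffice.
The main tool is an absorption lemma, valid in every graph: a path whose
internal vertices have odd degree can be used to turn all cycles of a
decomposition that meet it into paths. The proof uses no planar
configurations, and it recovers the theorem of Zhang, Liu, and Hong.
\end{abstract}
\noindent\textbf{Keywords:} path decomposition; Gallai's conjecture;
apex graph; $K_5$-minor-free graph; rotation.

\section{Introduction}\label{sec:intro}
Graphs in this paper are finite and have no loops or parallel edges.
The \emph{path number} $\pn(G)$ is the minimum size of a family of
edge-disjoint paths that covers $E(G)$. According to a conjecture of
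Gallai, recorded by Lov\'asz~\cite{Lovasz},
\[
 \pn(G)\le\ceil{n/2}
\]
whenever $G$ is connected and has $n$ vertices. A graph is
\emph{$TK_5$-free} if it contains no subdivision of $K_5$. Every
$K_5$-minor-free graph is $TK_5$-free. An \emph{apex graph} is a graph
that has a vertex whose deletion leaves a planar graph.

Our main result is the following.
\begin{theorem}\label{thm:main}
Let $G$ be a connected graph on $n$ vertices, and let $A$ be a set of $k$
vertices such that $G-A$ is $TK_5$-free.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k=0$ and $G\notin\{K_3,K_5-e\}$, then $\pn(G)\le\floor{n/2}$.
\item If $k\ge1$, then $\pn(G)\le\ceil{n/2}+k-1$.
\end{enumerate}
\end{theorem}
For $k=1$ the bound is the conjectured one. It is attained by $K_5$ and
by every graph whose degrees are all odd. The graphs covered by this case
can have $4n-10$ edges, whereas a $K_5$-minor-free graph has at most
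$3n-6$. For large $k$, an error term $o(k)$ in place of $k-1$ would already
imply the full conjecture; see the end of Section~\ref{sec:proof}.

Several deleted vertices can also share one extra path.
\begin{theorem}\label{thm:paths}
Let $G$ be a connected graph on $n$ vertices. Let $R_1,\dots,R_\ell$,
where $\ell\ge1$, be vertex-disjoint paths of $G$, possibly trivial. Suppose
that each has at most one internal vertex of even degree in $G$, and that
$G-\bigcup_iV(R_i)$ is $TK_5$-free. Then $\pn(G)\le\floor{n/2}+\ell$.
\end{theorem}

Lov\'asz~\cite{Lovasz} showed that $\floor{n/2}$ paths and cycles always
suffice. His method gives the conjecture under conditions on the vertices
of even degree~\cite{Pyber,Fan,BotlerSambinelli}. For paths alone, the
general bound $\floor{2n/3}$ is proved in~\cite{DeanKouider}.
The conjecture is known for maximum degree at most
five~\cite{BonamyPerrett} and for $3$-degenerate graphs~\cite{ZLH3};
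further classes are listed in~\cite{BHMSS}. Blanch\'e, Bonamy, and
Bonichon~\cite{BBB} settled the planar case. The closest earlier result
is that of Zhang, Liu, and Hong~\cite{ZLH5}, who transferred the
configurations of~\cite{BBB} to obtain statement~(i) for $K_5$-minor-free
graphs. Our proof is independent of these two results.

Two natural statements remain unproved here. For apex graphs of odd order
we obtain $\ceil{n/2}$, although the question of Bonamy and
Perrett~\cite{BonamyPerrett} predicts $\floor{n/2}$ apart from $K_3$,
$K_5-e$, and $K_5$. Also, our method does not reach all $K_6$-minor-free
graphs.

We start from a decomposition into paths and cycles and remove the cycles.
One extra path removes all cycles through a given vertex
(Section~\ref{sec:absorb}). A cycle that avoids $A$ needs no extra path.
Unless it can be combined with a neighboring member, each such member
contains four of its chords (Section~\ref{sec:chords}). The edge bound in
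$G-A$ then shows that few members meet the cycle, and induction applies
(Sections~\ref{sec:long} and~\ref{sec:exceptional}).
This gives $\floor{n/2}+k$ paths. To save the last path when $n$ is even,
we lead an absorbing path from $A$ through vertices of odd degree to a
vertex that can then be deleted (Sections~\ref{sec:route}
and~\ref{sec:proof}).

\subsection{Notation}
A vertex is \emph{odd} or \emph{even} according to its degree. We write
$xQy$ for the part of a path $Q$ between $x$ and $y$. A \emph{chord} of
a cycle $C$ is an edge outside $C$ with both ends on $C$.
As in~\cite{ZLH5}, a \emph{mixed decomposition} partitions the edges into
nontrivial paths and cycles, which we call its \emph{members}.
A vertex is \emph{terminal} in a family of members if some path of the
family ends at it. Every odd vertex is terminal in every mixed
decomposition.

If a vertex has degree two and its neighbors are nonadjacent, we may
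\emph{suppress} it, that is, replace it by an edge between these neighbors.
Taking subgraphs and suppressing vertices preserve $TK_5$-freeness.

Besides Menger's theorem, we quote two results. By Lov\'asz~\cite{Lovasz},
a graph on $n$ vertices with all degrees odd has a decomposition into
$n/2$ paths. By Mader~\cite{Mader}, every $TK_5$-free graph $H$ with at
least three vertices satisfies
\begin{equation}\label{eq:mader}
 |E(H)|\le3|V(H)|-6.
\end{equation}

Let $Q$ be a path starting at $y$, and let $yp\notin E(Q)$ be an edge with
$p\in V(Q)$. If $y'$ precedes $p$ on $Q$, then $Q+yp-y'p$ is a path on the
same vertices that starts at $y'$. This is the \emph{rotation} of $Q$ at
$p$, as used by P\'osa~\cite{Posa}.

\section{Absorbing cycles}\label{sec:absorb}
The results of this section hold in every graph $G$.

\subsection{Chains}
We first recall the construction of Lov\'asz~\cite{Lovasz}; see
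also~\cite{Fan}. Let $\D$ be a family of edge-disjoint paths and cycles.
Fix a vertex $p$ and a set $I\subseteq V(G)\setminus\{p\}$ of vertices
terminal in $\D$. For every $y\in I$ choose a path $Q_y\in\D$ ending at $y$.
If $p\in V(Q_y)$, let $\sigma(y)$ be the vertex that precedes $p$ when
$Q_y$ is traversed from $y$. The edge $p\sigma(y)$ determines both $Q_y$
and the side of $p$ that contains $y$. Hence $\sigma$ is injective.

Let $py_0$ be an edge that belongs to no member of $\D$. Then $y_0$ is not
a value of $\sigma$. Iterating $\sigma$ as long as it is defined therefore
gives distinct neighbors $y_0,\dots,y_s$ of $p$. We call this sequence the
\emph{chain} from $y_0$ at $p$. Its last vertex satisfies
\begin{equation}\label{eq:last}
 y_s\notin I\qquad\text{or}\qquad p\notin V(Q_{y_s}).
\end{equation}
Chains with different first vertices are disjoint.

To \emph{shift} the chain is to replace the edge $py_{i+1}$ of $Q_{y_i}$
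by $py_i$, for every $i<s$. Each replacement is a rotation at $p$.
Rotations on the two sides of $p$ in one path do not interfere.
Thus all members keep their types and vertex sets. After the shift, the
edge $py_s$ is uncovered instead of $py_0$. The number of path ends
changes as if one end were moved from $y_0$ to $y_s$.

\begin{lemma}[Lov\'asz~\cite{Lovasz}]\label{lem:star}
Let $F$ be a set of edges at a vertex $p$. Let $\D$ be a mixed
decomposition of $G-F$ in which every vertex of $N_G(p)$ is terminal.
Then $G$ has a mixed decomposition with $|\D|$ members in which every
cycle belongs to $\D$ or contains $p$. Each path of $\D$ that contains $p$
is replaced by a path with the same vertex set.
\end{lemma}
\begin{proof}
Take $I=N_G(p)$ and shift the chains that start with the edges of $F$.
By~\eqref{eq:last}, the last vertex $y$ of each chain has
$p\notin V(Q_y)$. Add the edge $py$ to $Q_y$. A path receives at most one
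edge at each end, so it stays a path or becomes a cycle through $p$.
\end{proof}

\subsection{An absorbing path}
\begin{lemma}\label{lem:absorb}
Let $R$ be a path of $G$, possibly trivial, and let $\D$ be a mixed
decomposition of $G-E(R)$. Suppose that at most one internal vertex of $R$
is not terminal in $\D$. Then $G$ has a mixed decomposition with at most
$|\D|+1$ members whose cycles are exactly the cycles of $\D$ that avoid $R$.
\end{lemma}
\begin{proof}
Call a pair $(R,\D)$ \emph{admissible} if it satisfies the hypothesis.
Let $\C$ be a nonempty set of cycles of $\D$, each of which meets $R$.
We construct an admissible pair $(R',\D')$ with $|\D'|=|\D|$. The cycles
of $\D'$ will be those of $\D$ other than one cycle $C\in\C$, and $R'$ will
meet every cycle of $\C\setminus\{C\}$. The lemma follows by repeating this
step and finally adding the resulting path as a member.

Let $R$ run from $r$ to $f$. Let $p$ be its first vertex on a cycle of
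$\C$, and let $C\in\C$ contain $p$. Put $R_1=pRf$. Every cycle of $\C$
meets $R_1$, so it is enough to have $V(R_1)\subseteq V(R')$.

Let $I$ consist of the internal vertices of $R_1$ that are terminal in
$\D$. In the family $\D\setminus\{C\}$, the two neighbors of $p$ on $C$
start disjoint chains at $p$. At most one internal vertex of $R_1$ is
outside $I$. Choose a chain $y_0,\dots,y_s$ that does not end at such a
vertex. Shift it, and replace $C$ by
\[
 rRp\,\cup\,(C-py_0).
\]
By the choice of $p$, this is a path from $r$ to $y_0$.
Let $\D_1$ be the resulting family. It covers all edges except $py_s$ and
those of $R_1$. Compared with $\D$, it has one more path end at $r$ and
one more at $y_s$, and no vertex has lost an end. Hence at most one vertex
of $R_1-f$ is not terminal in $\D_1$. There are three cases.

\emph{Case 1: $y_s\notin V(R_1)$.}
Take $R'=R_1+py_s$ and $\D'=\D_1$.

\emph{Case 2: $y_s\in I$.}
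By~\eqref{eq:last}, the path $Q_{y_s}$ avoids $p$. Extend it by $y_sp$,
and take $R'=R_1$. The vertex $y_s$ had at least two path ends in $\D_1$,
so it remains terminal.

\emph{Case 3: $y_s=f$.}
Now $\Omega=R_1+pf$ is a cycle, and $f$ is terminal in $\D_1$.
Choose $q\in V(\Omega)$ so that every other vertex of $\Omega$ is terminal
in $\D_1$. Let $z_0$ be a neighbor of $q$ on $\Omega$. In $\D_1$, with
$V(\Omega)\setminus\{q\}$ as the set $I$, form the chain $z_0,\dots,z_t$
at $q$ and shift it. If $z_t\notin V(\Omega)$, take
$R'=\Omega-qz_0+qz_t$. Otherwise $Q_{z_t}$ avoids $q$; extend it by $z_tq$,
and take $R'=\Omega-qz_0$. Only $z_0$ can cease to be terminal, and $z_0$
is an end of $R'$. Thus every internal vertex of $R'$ other than $q$ is
terminal.
\end{proof}

Taking $R$ to be a single vertex gives the following consequence.
Chu and Wang~\cite[Lemma~2.3]{ChuWang} proved it for $c\le6$, also by
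letting one path absorb the cycles in turn.
\begin{corollary}\label{cor:common}
The union of $c$ edge-disjoint cycles with a common vertex has a
decomposition into at most $c+1$ paths.
\end{corollary}
A Hamilton decomposition of $K_{2c+1}$ shows that $c+1$ is best possible.

\section{A cycle and one other member}\label{sec:chords}
Versions of the next lemma are known when the cycle has length at most
five~\cite{BSCL} and when the two members share at most five
vertices~\cite{ZLH3}. We need it without these restrictions. The proof
rotates two paths alternately, in the manner of Thomason~\cite{Thomason}.

\begin{lemma}\label{lem:chords}
Let $C$ be a cycle, and let $W$ be a path or cycle that meets $C$ and is
edge-disjoint from it. Suppose that $C\cup W$ has no decomposition into
two paths. Then $W$ contains at least four chords of $C$. If $W$ has
exactly four edges, then $C$ has length five.
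\end{lemma}
\begin{proof}
First let $W$ be a path. Let $v_1$ be its first vertex on $C$, let $T$ be
the part of $W$ up to $v_1$, and let $X_0=v_1v_2\cdots v_m$ be the rest.
Write $e_t=v_tv_{t+1}$.

A \emph{state} is a pair of edge-disjoint directed paths $X,Y$, with first
vertices $x,y$, that has the following properties. The path $X$ has vertex
set $V(X_0)$ and ends at $v_m$. The path $Y$ has vertex set $V(C)\cup V(T)$
and ends at the first vertex of $W$. The only edge of $C\cup W$ outside
$X\cup Y$ is $xy$.

If $y\notin V(X)$ or $x\notin V(Y)$, then adding $xy$ to one of the paths
decomposes $C\cup W$ into two paths. Hence in every state
$x,y\in V(X)\cap V(Y)\subseteq V(C)$. In particular, if $xy\in E(W)$, then
$xy$ is a chord. Rotating $X$ at $y$, or $Y$ at $x$, gives another state.

For each neighbor $u$ of $v_1$ on $C$, the paths $X_0$ and $(C-v_1u)\cup T$
form a state. So these two neighbors are $v_i$ and $v_j$ with $3\le i<j$.
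Rotating $X_0$ at $v_i$ and at $v_j$ shows that $e_{i-1}$ and $e_{j-1}$ are
chords.

Start with $Y_0=(C-v_1v_i)\cup T$. Let $X_{t+1}$ be the rotation of $X_t$
at $y_t$, and let $Y_{t+1}$ be the rotation of $Y_t$ at $x_{t+1}$. Here
$x_t,y_t$ are the first vertices of $X_t,Y_t$. Thus $x_{t+1}y_t$ is the
edge of $X_t$ that enters $y_t$, and $y_{t+1}$ precedes $x_{t+1}$ on $Y_t$.
As the graph is simple, $x_{t+1}\ne x_t$ and $y_{t+1}\ne y_t$. The path
$Y_0$ ends with $v_jv_1$ followed by $T$. This part is unchanged, and
$y_t\notin\{v_1,v_j\}$, as long as none of $x_1,\dots,x_t$ equals $v_1$.

We have $x_1=v_{i-1}$ and $X_1=v_{i-1}\cdots v_1v_i\cdots v_m$. Write
$y_1=v_q$, so that $q\notin\{1,i-1,i,j\}$. The edge of $X_1$ entering $v_q$
is $e_q$ if $q<i-1$, and $e_{q-1}$ if $q>i$. It is a third chord, and
$x_2\ne v_1$.

On $Y_1$ the vertex $v_i$ is followed by $x_1$. Hence $y_2\ne v_i$.
The edges of $X_2$ outside $W$ are $v_1v_i$ and $x_1y_1$, and the latter
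enters $y_1$. So the edge of $X_2$ entering $y_2$ belongs to $W$. It is a
fourth chord unless it is $e_{j-1}$.

Suppose that it is $e_{j-1}$. Since $y_2\ne v_j$, we have $y_2=v_{j-1}$ and
$x_3=v_j$. Thus $X_2$ traverses $e_{j-1}$ backwards, which forces $q>j$.
Consequently
\[
 X_3=v_j\cdots v_{q-1}\;v_{j-1}\cdots v_i\;v_1\cdots v_{i-1}\;v_q\cdots v_m .
\]
Its three edges outside $W$ enter $y_2$, $v_1$, and $y_1$. The first two
rotations of $Y$ took place before $v_j$, so $y_3$ is the predecessor of
$v_j$ on $Y_0$. As $y_1$ is the predecessor of $v_{i-1}$ on $Y_0$, we get
$y_3\ne y_1$. Also $y_3\notin\{y_2,v_1\}$. Hence the edge of $X_3$ entering
$y_3$ belongs to $W$, and it is a fourth chord.

Now let $W$ have exactly four edges. They are all chords, so
$W=v_1\cdots v_5$. Since $x_2\ne x_1$, we also have $q\ne i-2$. This excludes
$(i,j)=(4,5)$. Thus $i=3$ and $\{j,q\}=\{4,5\}$, and the only possible value
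of $y_2$ is $v_2$. Therefore $x_2=v_{q-1}$ follows $v_2$ on $Y_1$, and hence
on $Y_0$. It cannot be $v_3$, which is the first vertex of $Y_0$. So $q=5$
and $j=4$, and $C$ contains the path $v_5v_2v_4v_1v_3$. The same argument
from the other end of $W$ gives $v_5v_3\in E(C)$. Hence $C$ has length five.

Finally, let $W$ be a cycle. If it has a vertex outside $C$, split that
vertex into two ends and use the argument above. Every pair of paths
produced there has these two ends on different paths, so they may be
identified again. Thus $W$ has four chords of $C$ and at least two other
edges. If $V(W)\subseteq V(C)$, all edges of $W$ are chords of $C$, and it
remains to exclude $|E(W)|\le4$. Such a cycle $W$ has at most two chords.
But $C$ contains at least three chords of $W$: this is clear if $V(C)=V(W)$,
and otherwise it follows by interchanging $C$ and $W$.
\end{proof}

\section{Long cycles outside the deleted set}\label{sec:long}
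\begin{theorem}\label{thm:long}
Let $G$ be a graph on $n$ vertices, and let $A\subseteq V(G)$ be such that
$G-A$ is $TK_5$-free. Then $G$ has a mixed decomposition with at most
$\floor{n/2}$ members in which every cycle of length at least six meets $A$.
\end{theorem}
\begin{proof}
Call a cycle \emph{bad} if it avoids $A$ and has length at least six.
We use induction on $|E(G)|$. If every nonisolated vertex is odd, apply
Lov\'asz's theorem. Otherwise some vertex $p$ has an even neighbor. Let
$F$ consist of the edges from $p$ to its even neighbors. Every vertex of
$N_G(p)$ is odd in $G-F$. By induction and Lemma~\ref{lem:star}, $G$ has a
mixed decomposition with at most $\floor{n/2}$ members in which all bad
cycles contain $p$. Among such decompositions choose $\D$ with the fewest
bad cycles.

Suppose that $\D$ has a bad cycle $C$. Put $Z=V(C)$ and $h=|Z|\ge6$. Let
$\W$ be the set of the other members that meet $Z$, and put $N=|\W|$. By the
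choice of $\D$, no union $C\cup W$ with $W\in\W$ can be decomposed into
two paths. Lemma~\ref{lem:chords} and~\eqref{eq:mader} give
\begin{equation}\label{eq:count}
 4N\le|E(G[Z])|-h\le2h-6 .
\end{equation}

\emph{Case 1: $2N\le h-4$.}
Apply Lemma~\ref{lem:absorb}, with the trivial path $p$, to the family
$\W\cup\{C\}$. Its edges are now decomposed into at most $N+2\le h/2$
members, none of which is a bad cycle. The other edges of $G$ lie in $G-Z$.
By induction they can be decomposed into at most $(n-h)/2$ members with no
bad cycle. This contradicts the choice of $\D$.

\emph{Case 2: $2N=h-3$.}
Equality holds in~\eqref{eq:count}, so each member of $\W$ contains exactly
four chords. Fix $W\in\W$. Since $h\ne5$, Lemma~\ref{lem:chords} shows that
$W$ has a further edge, and hence a vertex outside $Z$.

We divide $W$ into three paths $W_1,W_2,W_3$, of which $W_1$ and $W_3$ may
be trivial. The path $W_2$ will meet $Z$ only in one of its ends, say $z$.
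The path $W_1$ will lie in $G[Z]$, end at $z$, and have at most two edges.
If $W$ is a cycle, let $W_2$ be an edge of $W$ leaving $Z$. If $W$ is a
path with an end outside $Z$, let $W_2$ run from that end to the first
vertex in $Z$. In both cases $W_1$ is trivial. If $W$ is a path with both
ends in $Z$, its maximal initial and final subpaths in $G[Z]$ are disjoint.
One of them has at most two edges. Take it as $W_1$, and take the next edge
as $W_2$. In each case $W_3$ is the rest of $W$.

Let $H$ be the graph on $(V(G)\setminus Z)\cup\{z\}$ formed by $W_2$ and the
members of $\D$ that avoid $Z$. By induction, $H$ has a mixed decomposition
with at most $(n-h+1)/2$ members and no bad cycle. Since $d_H(z)=1$, one
of its paths $L$ ends at $z$. The path $L\cup W_1$ meets $C$ and contains
at most two chords of $C$. By Lemma~\ref{lem:chords}, we may replace
$C\cup L\cup W_1$ by two paths. Together with $W_3$ and $\W\setminus\{W\}$,
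this gives a mixed decomposition of $G$ with at most
\[
 \frac{n-h+1}{2}+1+N=\frac n2
\]
members. Its bad cycles all belong to $\D\setminus\{C\}$, again a
contradiction.
\end{proof}

\section{Exceptional subgraphs and short cycles}\label{sec:exceptional}
In this section $G$ is connected and $G-A$ is $TK_5$-free. A \emph{cap} is
an induced subgraph $J\ne G$ that avoids $A$, is isomorphic to $K_5-e$, and
is attached as follows. Each end of the missing edge has at most one
neighbor outside $J$, and the other three vertices have none.

\begin{lemma}\label{lem:cap}
Let $J$ be a cap. Obtain $G^*$ by contracting $J$ to a vertex $s$ and
keeping one copy of any parallel edges. Then $G^*-A$ is $TK_5$-free, and
$G^*\notin\{K_3,K_5-e\}$ if $A=\varnothing$. Every mixed decomposition of
$G^*$ gives one of $G$ with at most two more members and no new cycle.
\end{lemma}
\begin{proof}
Let $xy$ be the missing edge, and let $c_1,c_2,c_3$ be the other vertices
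of $J$. Denote the outside neighbors of $x,y$, when they exist, by $x',y'$.
We may assume that $x'$ exists. The graph $G-A$ contains a subdivision of
$G^*-A$, which proves the first assertion. Since $s$ has degree at most
two, $G^*\ne K_5-e$. If $G^*=K_3$, then $J$ and the path $xx'y'y$ form a
subdivision of $K_5$, so $A\ne\varnothing$.

Decompose $J$ into
\[
 P_1=xc_1c_2c_3y,\qquad P_2=yc_2xc_3c_1,\qquad P_3=yc_1 .
\]
Delete $s$ from the members of the given decomposition. The member that
contained $sx'$ leaves a path $L$, possibly trivial, ending at $x'$.
Extend $L$ by $x'x$ and $P_1$. If $y'$ exists, extend $P_3$ by $yy'$.
If the deletion of $s$ left a second piece, then that piece ends at $y'$,
and we join it to the extended $P_3$. Finally add $P_2$. The members that
contained $s$ have been replaced by three paths.
\end{proof}

\begin{lemma}\label{lem:short}
Suppose that $G$ has no cap. If $A=\varnothing$, suppose also that $G$ is
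neither a cycle nor $K_5-e$. Let $C$ be a cycle of a mixed decomposition
of $G$. If $C$ avoids $A$ and has length at most five, then $C$ and some
other member can be replaced by two paths.
\end{lemma}
\begin{proof}
Since $G\ne C$, another member $W$ meets $C$. If the lemma fails, every
such member contains four chords of $C$ by Lemma~\ref{lem:chords}.
Hence $C$ has length five and $G[V(C)]\cong K_5-e$, and $W$ is the only
other member meeting $C$. The four chords form a path through all five
vertices, and its ends are the ends of the missing edge. So $W$ has at most
one further edge at each of these ends and none at the other three
vertices. Thus $G[V(C)]$ is a cap or is all of $G$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:meet}
Suppose that $A\ne\varnothing$ or $G\notin\{K_3,K_5-e\}$. Then $G$ has a
mixed decomposition with at most $\floor{|V(G)|/2}$ members in which every
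cycle meets $A$.
\end{proposition}
\begin{proof}
We use induction on $|V(G)|$. A cycle of length at least four can be
divided into two paths. If $G$ has a cap, apply induction to $G^*$, which
has four fewer vertices, and use Lemma~\ref{lem:cap}. In the remaining
cases, take the decomposition of Theorem~\ref{thm:long} and remove its
cycles outside $A$ one by one with Lemma~\ref{lem:short}.
\end{proof}

\section{Routing the absorbing path}\label{sec:route}
The next lemma finds a path after whose removal one vertex can be deleted
or suppressed, apart from an edge to the end of the path. The extensions
at a vertex of degree at most four, and the choice of a smallest side of a
cut, are modeled on Sections~2 and~3 of~\cite{ZLH5}.

\begin{lemma}\label{lem:route}
Let $H$ be a connected $TK_5$-free graph with a vertex $a$ of degree one.
There are a path $R$ from $a$ to a vertex $f$, a vertex
$u\in V(R)\setminus\{a\}$, and a set $M$ of neighbors of $u$ in $H-E(R)$
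with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Either $M$ is empty, or it consists of two vertices that are
nonadjacent in $H-E(R)$.
\item Every neighbor of $u$ in $H-E(R)$ belongs to $M\cup\{f\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that some vertex $u\ne a$ has degree at most four. A shortest
$a$--$u$ path $Q$ contains just one neighbor of $u$. Name the other
neighbors $b_1,b_2,\dots$, and choose $R$ and $M$ from the following table.
\begin{center}\small
\begin{tabular}{llll}
\toprule
$d_H(u)$&Condition, after relabeling&$R$&$M$\\\midrule
$1$&None&$Q$&$\varnothing$\\
$2$&None&$Qb_1$&$\varnothing$\\
$3$&$b_1b_2\notin E(H)$&$Q$&$\{b_1,b_2\}$\\
$3$&$b_1b_2\in E(H)$&$Qb_1b_2$&$\varnothing$\\
$4$&$b_2b_3\notin E(H)$&$Qb_1$&$\{b_2,b_3\}$\\
$4$&$b_1,b_2,b_3$ form a triangle&$Qb_1b_2b_3$&$\{b_2,b_3\}$\\
\bottomrule
\end{tabular}
\end{center}

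Now let every vertex other than $a$ have degree at least five. Choose an
end block $B$ that does not contain $a$, and let $c$ be its cut vertex.
Then $B$ is $2$-connected and has at least six vertices. If $B$ is
$3$-connected, put $S=\{c\}$, $X=V(B)\setminus S$, and $J=B$.
Otherwise choose a two-vertex cut $S$ of $B$ and the vertex set $X$ of a
component of $B-S$, with $c\notin X$ and $|X|$ minimum. Let $J$ be
$B[X\cup S]$ together with the edge between the two vertices of $S$.
Each component of $B-S$ has a neighbor at both of these vertices, so $B-X$
is connected.

The graph $J$ has at least six vertices and is $3$-connected. Only the
second case needs proof. Suppose that a set $T$ of at most two vertices
separates $J$. Since $S$ is a clique of $J$, some component of $J-T$ avoids
$S$. Its vertex set $X'$ lies in $X$, and it is also a component of $B-T$.
By minimality, $X'=X$. Then $T=S$, although $J-S$ is connected.

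All neighbors of $X$ lie in $S$. By~\eqref{eq:mader},
\[
 \sum_{x\in X}d_H(x)<2\,|E(H[X\cup S])|\le6(|X|+2)-12=6|X| .
\]
So some $u\in X$ has degree five. Its neighbors do not form a $K_5$.
Let $M$ consist of two nonadjacent ones, and call the others $b_1,b_2,b_3$.

Choose a path $Q$ from $a$ to a vertex $s\in S$ that meets $X\cup S$ only
in $s$. We may assume that $b_1\ne s$. As $J-u$ is $2$-connected, Menger's
theorem gives two disjoint paths in $J-u$, possibly trivial, from
$\{s,b_1\}$ to $\{b_2,b_3\}$. After relabeling they combine into a path
\[
 R_0=s\cdots b_2\,u\,b_1\cdots b_3
\]
of $J$. If $R_0$ uses no edge within $S$, let $R=Q\cup R_0$. Otherwise
$S=\{s,s'\}$, and $ss'$ is the first edge of $R_0$. Replace this edge by
an $a$--$s'$ path in $H-X$, which exists because $B-X$ is connected and
contains $c$. Since $R_0-s$ lies in $X\cup\{s'\}$, the result $R$ is a path.
In both cases $f=b_3$, and the neighbors of $u$ in $H-E(R)$ are $f$ and the
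two vertices of $M$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Put $A=\bigcup_iV(R_i)$, and delete the edges of all the paths $R_i$.
Every component of the remaining graph meets $A$. By
Proposition~\ref{prop:meet}, this graph has a mixed decomposition with at
most $\floor{n/2}$ members in which every cycle meets $A$.

Restore $R_1,\dots,R_\ell$ in turn. Just before $R_i$ is restored, its
internal vertices have the same degree parity as in $G$. Hence all but at
most one of them are terminal. Lemma~\ref{lem:absorb} removes every cycle
that meets $R_i$ at the cost of one member. At the end no cycle is left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement~(i) is Proposition~\ref{prop:meet} with $A=\varnothing$.
Suppose that (ii) fails, and choose a counterexample $(G,A)$ with $n$
minimum. By Lemma~\ref{lem:cap}, $G$ has no cap.

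Fix $a\in A$, and let $O$ be the set of odd vertices outside $A$. No path
with all internal vertices in $O$ joins $a$ to another vertex of $A$.
Otherwise we could apply Theorem~\ref{thm:paths} to this path and the
other $k-2$ vertices of $A$, and obtain $\pn(G)\le\floor{n/2}+k-1$.

We claim that $G$ has a mixed decomposition $\D$ with at most
\begin{equation}\label{eq:saved}
 \floor{(n-1)/2}+1=\ceil{n/2}
\end{equation}
members in which every cycle of length at least six meets $A$, and no
cycle contains $a$.

\emph{Case 1: $a$ has no neighbor in $O$.}
All neighbors of $a$ are then even, so they are odd in $G-a$. Apply
Theorem~\ref{thm:long} to $G-a$ and $A\setminus\{a\}$. Restore the edges at
$a$ by Lemma~\ref{lem:star}. All new cycles contain $a$, and
Lemma~\ref{lem:absorb} removes them with one extra member.

\emph{Case 2: $a$ has a neighbor $r\in O$.}
Let $K$ be the component of $G[O]$ that contains $r$. Every vertex outside
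$V(K)\cup\{a\}$ with a neighbor in $K$ lies outside $O\cup A$, and is
therefore even. Let $H$ be $K$ together with $a$ and the single edge $ar$.
This graph is $TK_5$-free. Take $R,f,u,M$ from Lemma~\ref{lem:route}.
Note that $u$ and the vertices of $M$ lie in $K$.

Let $F$ consist of the edges of $G$ at $u$ that neither lie on $R$ nor join
$u$ to $M$. In $G-E(R)-F$, the neighborhood of $u$ is $M$. Delete $u$ if $M$
is empty, and suppress $u$ otherwise. The resulting graph $G'$ has $n-1$
vertices, and $G'-A$ is $TK_5$-free. Apply Theorem~\ref{thm:long} to $G'$.
Undo the suppression, if there was one, and add $R$ as a member. We obtain
a mixed decomposition of $G-F$ whose size is at most~\eqref{eq:saved}.
Each of its cycles of length at least six meets $A\cup\{u\}$.

Every $y\in N_G(u)$ is terminal in this decomposition. If $y\in\{a,f\}$,
then $R$ ends at $y$. If $y\in V(K)\setminus\{f\}$, then $y$ is odd in $G$,
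and $uy\notin F$ by Lemma~\ref{lem:route}(b). Every other $y$ is even in
$G$ and has $uy\in F$. In the last two cases $y$ is odd in $G-F$.

Restore $F$ by Lemma~\ref{lem:star}. The size does not change, and the new
cycles contain $u$. Since $u\in V(R)$, the member $R$ is replaced by a path
$R'$ with the same vertex set. All vertices of $R'$ except possibly $a$
are odd in $G$. Hence each internal vertex of $R'$ other than $a$ is an end
of another member. Apply Lemma~\ref{lem:absorb} to $R'$ and the remaining
members. The size does not increase, and all cycles through $a$ or $u$
disappear. This proves the claim.

Starting from $\D$, apply Lemma~\ref{lem:absorb} to each of the other $k-1$
vertices of $A$, regarded as a trivial path. We now have at most
$\ceil{n/2}+k-1$ members. Every remaining cycle avoids $A$ and has length
at most five. Lemma~\ref{lem:short} removes these cycles without increasing
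the number of members, a contradiction.
\end{proof}

\begin{corollary}\label{cor:gallai}
Let $G$ be a connected graph on $n$ vertices. Then $\pn(G)\le\ceil{n/2}$
in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The graph $G-a$ is $K_5$-minor-free for some vertex $a$. This
includes all apex graphs.
\item The order $n$ is odd, and $G-V(R)$ is $K_5$-minor-free for some path
$R$ on at most three vertices.
\end{enumerate}
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:main} with $k=1$ for (a), and Theorem~\ref{thm:paths}
with $\ell=1$ for (b).
\end{proof}

Finally, we justify the remark on the error term in
Theorem~\ref{thm:main}(ii). Suppose that $k-1$ could be replaced by a
function $g(k)=o(k)$. Let $H$ be any connected graph on $m$ vertices. Form
$G$ from $t$ copies of $H$ by adding a new vertex with one neighbor in each
copy, and let $A$ consist of the $tm$ old vertices. In a path decomposition
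of $G$, each path meets at most two copies, each in a subpath, and at most
$t/2$ paths meet two copies. Hence
\[
 t\pn(H)\le\pn(G)+\frac t2\le\frac{tm+2}{2}+g(tm)+\frac t2 .
\]
Dividing by $t$ and letting $t\to\infty$ gives $\pn(H)\le(m+1)/2$, which is
Gallai's conjecture for $H$.

\begin{thebibliography}{99}\small
\bibitem{BBB}
A.~Blanch\'e, M.~Bonamy, and N.~Bonichon,
Gallai's path decomposition in planar graphs, arXiv:2110.08870.

\bibitem{BonamyPerrett}
M.~Bonamy and T.~J. Perrett,
Gallai's path decomposition conjecture for graphs of small maximum degree,
\emph{Discrete Math.} 342 (2019), 1293--1299.

\bibitem{BHMSS}
F.~Botler, L.~Hoffmann, C.~Mileski de Paula, V.~Fernandes dos Santos, and
J.~P. de Souza,
Decompositions of triangle-free graphs with a perfect matching into few
trees with sublinear maximum degree, arXiv:2612.45471.

\bibitem{BotlerSambinelli}
F.~Botler and M.~Sambinelli,
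Towards Gallai's path decomposition conjecture, arXiv:1911.04546.

\bibitem{BSCL}
F.~Botler, M.~Sambinelli, R.~S. Coelho, and O.~Lee,
On Gallai's and Haj\'os' conjectures for graphs with treewidth at most 3,
arXiv:1706.04334.

\bibitem{ChuWang}
Y.~Chu and Y.~Wang,
Path decompositions of Eulerian graphs, arXiv:2510.12806.

\bibitem{DeanKouider}
N.~Dean and M.~Kouider,
Gallai's conjecture for disconnected graphs,
\emph{Discrete Math.} 213 (2000), 43--54.

\bibitem{Fan}
G.~Fan, Path decompositions and Gallai's conjecture,
\emph{J. Combin. Theory Ser. B} 93 (2005), 117--125.

\bibitem{Lovasz}
L.~Lov\'asz, On covering of graphs, in: \emph{Theory of Graphs (Proc.
Colloq., Tihany, 1966)}, Academic Press, New York, 1968, 231--236.

\bibitem{Mader}
W.~Mader, $3n-5$ edges do force a subdivision of $K_5$,
\emph{Combinatorica} 18 (1998), 569--595.

\bibitem{Posa}
L.~P\'osa, Hamiltonian circuits in random graphs,
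\emph{Discrete Math.} 14 (1976), 359--364.

\bibitem{Pyber}
L.~Pyber, Covering the edges of a connected graph by paths,
\emph{J. Combin. Theory Ser. B} 66 (1996), 152--159.

\bibitem{Thomason}
A.~G. Thomason, Hamiltonian cycles and uniquely edge colourable graphs,
\emph{Ann. Discrete Math.} 3 (1978), 259--268.

\bibitem{ZLH3}
J.~Zhang, Q.~Liu, and Y.~Hong,
Gallai's conjecture for 3-degenerated graphs,
\emph{Discrete Math.} 347 (2024), 114057.

\bibitem{ZLH5}
J.~Zhang, Q.~Liu, and Y.~Hong,
Gallai's path decomposition conjecture for $K_5$-minor-free graphs,
arXiv:2611.21673.
\end{thebibliography}

\end{document}
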